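\documentclass[10pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{$\blacktriangle$}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\ind}{\mathrm{ind}}

\begin{document}

\title{\textbf{Zeros, index and spectral radius\\
from an explicit test function}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the theorems of Bianchini, Mari and Rigoli on the
distance between zeros of solutions of $(vz')'+Avz=0$, on the index of
Schr\"odinger operators, and on the spectral radius of the Laplacian outside
large balls under superexponential volume growth. Each proof evaluates the
energy of a function with a flat top and exponential sides. The argument also
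doubles their lower bound for the growth of the index, and gives the optimal
constant for the growth of the spectral radius.
\end{abstract}

\section{Introduction}

When the quadratic form of a Schr\"odinger operator on a complete manifold is
restricted to radial functions, it becomes
\[
Q(\varphi)=\int\big((\varphi')^2-A\varphi^2\big)\,v\,dr,
\]
where $v$ is the volume of geodesic spheres and $A$ is the mean of the potential
over them. The Euler equation of $Q$ is
\begin{equation}\label{ode}
(vz')'+Avz=0\qquad\text{a.e. on }[r_0,+\infty),\quad r_0>0.
\end{equation}
Since $v$ may jump, we only require
\begin{equation}\label{struct}
v>0,\qquad A\ge0,\qquad v,\ 1/v,\ A\in L^\infty_{\rm loc}([r_0,+\infty)),
\end{equation}
and a solution is understood to have $z$ and $vz'$ locally Lipschitz.

Do Carmo and Zhou \cite{DZ} used the oscillation of \eqref{ode} to bound the
spectrum under at most exponential volume growth. For faster growth, Bianchini,
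Mari and Rigoli \cite{BMR} made this approach quantitative. Their key result
\cite[Theorem 4.1]{BMR} says that, if $A$ is large enough in terms of an upper
bound for $v$, the second zero of $z$ after $\tau$ is $O(\tau)$. From it they
deduce a growth estimate for the index and their central theorem, on the spectral
radius outside balls. The theory is developed further in the monograph
\cite{BMR2}. The proof in \cite{BMR} follows the Riccati function $-vz'/z$
through six intervals cut out by its level sets, and estimates each unknown
length in terms of the preceding ones. The passage to manifolds uses an existence
theory for \eqref{ode} and a study of the jumps of $v$.

We prove all three results by writing down a function with $Q(\varphi)<0$. It
equals $1$ on a middle interval and decays on both sides according to
$|\varphi'|=\sqrt A\,\varphi$, which costs no energy. So one only has to compare
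the gain on the middle interval with the cost of two cut-offs. The break points
are chosen in advance and no equation has to be solved. The estimate on zeros is
Theorem \ref{zeros}. For the spectral radius the same idea works directly with
volumes of balls; that proof, in Subsection \ref{sec:radius}, can be read on its
own.

Exponential test functions are classical in this subject. They go back to Brooks
\cite{B}, and functions that are constant on a ball and decay exponentially
outside it are used by Haeseler, Keller and Wojciechowski \cite{HKW}. The
exponent $\int\sqrt A$ is the distance of Agmon \cite{A}, for which Devyver
\cite{D} proved a version of Brooks' theorem. The rise, top and fall of our
function correspond to the three types of level sets in \cite{BMR}, and the use of
the Cauchy--Schwarz inequality on the top comes from there. No result of these
papers is needed in our proofs.

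\subsection{The Riemannian setting}

Throughout, $M$ is a connected, complete, non-compact Riemannian manifold of
dimension at least $2$. We write $r$ for the distance from a fixed point, $B_r$
for the balls about it, and $v(r)=\Vol(\partial B_r)$. For $W\in C^0(M)$ let
\[
L=\Delta+W,\qquad A(r)=\frac1{v(r)}\int_{\partial B_r}W .
\]
In polar coordinates, $v(r)=\int_{\{t_\theta>r\}}\Theta(r,\theta)\,d\theta$ for
a.e.\ $r$. Here the cut time $t_\theta\in(0,+\infty]$ is continuous in $\theta$,
and the density $\Theta$ is continuous, and positive for $0<r<t_\theta$. Thus $v$
and $A$ are locally bounded. Since $M$ contains a ray from the origin, for each
$T$ we have $t_\theta>T$ on a compact neighbourhood of its direction, so
$1/v\in L^\infty_{\rm loc}((0,+\infty))$. Hence \eqref{struct} holds for every
$r_0>0$ as soon as $A\ge0$.

As usual, $\lambda_1^L(\Omega)$ is the infimum of
$\int_M(|\nabla\psi|^2-W\psi^2)$ over compactly supported Lipschitz functions
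$\psi$ that vanish outside $\Omega$ and have $\int_M\psi^2=1$. The index
$\ind_L(\Omega)$ is the supremum of the dimensions of spaces of Lipschitz
functions, compactly supported in $\Omega$, on which this form is negative
definite. By the coarea formula,
\begin{equation}\label{coarea}
\int_M\big(|\nabla\psi|^2-W\psi^2\big)=Q(\varphi)\qquad\text{for }\psi=\varphi\circ r .
\end{equation}
When $1/v\in L^1(+\infty)$, the critical function of \cite{BMR} is
\[
\chi(r)=\Big(2v(r)\int_r^{+\infty}\frac1v\Big)^{-2}.
\]

\subsection{Spectral estimates: the two geometric theorems}

We start with the index. The following is \cite[Theorem 1.4]{BMR}, with the right
side of \eqref{indexgrowth} twice as large.

\begin{theorem}\label{index}
Let $A\ge0$ and $A\not\equiv0$.
\begin{itemize}
\item[(i)] Suppose that $1/v\notin L^1(+\infty)$, or that $1/v\in L^1(+\infty)$
and
\begin{equation}\label{finite}
\int_{R_0}^{R_1}\big(\sqrt A-\sqrt\chi\big)>
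-\frac12\Big(\log\int_{B_{R_0}}W+\log\int_{R_0}^{+\infty}\frac1v\Big)
\end{equation}
for some $0<R_0<R_1$ with $A\not\equiv0$ on $[0,R_0]$. Then $\lambda_1^L(M)<0$.
\item[(ii)] Suppose that neither $1/v$ nor $Av$ is in $L^1(+\infty)$, or that
$1/v\in L^1(+\infty)$ and
\begin{equation}\label{infinite}
\limsup_{r\to+\infty}\int_1^r\big(\sqrt A-\sqrt\chi\big)=+\infty .
\end{equation}
Then $\lambda_1^L(M\setminus B_R)<0$ for every $R$, and $L$ has infinite index.
\item[(iii)] Suppose that $1/v\in L^1(+\infty)$ and that, for large $r$,
\[
v(r)\le\Lambda\exp\{ar^\alpha\log^\beta r\},\qquad
\sqrt{A(r)}\ge c\,\frac{a\alpha}2\,r^{\alpha-1}\log^\beta r,
\]
where $\Lambda,a,\alpha>0$, $\beta\ge0$, $c>1$. Then the conclusions of (ii) hold,
and
\begin{equation}\label{indexgrowth}
\liminf_{r\to+\infty}\frac{\ind_L(B_r)}{\log r}\ge
\frac{\alpha}{\log\frac{c+1}{c-1}} .
\end{equation}
\end{itemize}
\end{theorem}

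The first alternative in (ii) is worded differently in \cite{BMR}; see Remark
\ref{wording}. We come to the spectral radius. For $\alpha\ge1$ put
\[
C_\alpha=\inf_{k>1}\frac{k^\alpha}{k-1}
=\frac{\alpha^\alpha}{(\alpha-1)^{\alpha-1}}\qquad(C_1=1).
\]

\begin{theorem}\label{radius}
Let $M$ have infinite volume, and suppose that, for some $a,\alpha>0$ and
$\beta\ge0$,
\begin{equation}\label{growth}
\log\Vol(B_r)\le(a+o(1))\,r^\alpha\log^\beta r\qquad\text{as }r\to+\infty .
\end{equation}
\begin{itemize}
\item[-] For $\alpha<1$, we have $\lambda_1^\Delta(M\setminus B_R)=0$ for all
$R\ge0$.
\item[-] For $\alpha\ge1$, we have
\begin{equation}\label{main}
\limsup_{R\to+\infty}
\frac{\lambda_1^\Delta(M\setminus B_R)}{R^{2(\alpha-1)}\log^{2\beta}R}
\le\frac{a^2C_\alpha^2}4
\le\frac{a^2\alpha^2}4\inf_{c>1}
c^2\Big(\frac{c+1}{c-1}\Big)^{\frac{4(\alpha-1)}\alpha}.
\end{equation}
\end{itemize}
\end{theorem}

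\begin{remark}
This contains \cite[Theorem 1.6]{BMR}, which gives the last bound in \eqref{main}
when $1/v\in L^1(+\infty)$ and $v(r)\le\Lambda\exp\{ar^\alpha\log^\beta r\}$ for
large $r$. Indeed, the second condition integrates to \eqref{growth}, and the
first forces infinite volume because $v+1/v\ge2$. The constant $a^2C_\alpha^2/4$
is optimal even under those conditions (Remark \ref{sharp}). For $\alpha=2$ it is
$4a^2$, against $(17+12\sqrt2)a^2$ in \cite{BMR}.
\end{remark}

\section{Existence of a zero in a given interval}

Assume \eqref{struct}. We call an interval $[R,S]$ \emph{unstable} if
$Q(\varphi)<0$ for some Lipschitz function $\varphi$ vanishing outside $(R,S)$.
Set
\[
I(x,y)=\int_x^y\frac1v,\qquad E(x,y)=\exp\Big\{2\int_x^y\sqrt A\Big\}.
\]

\begin{lemma}\label{test}
Let $r_0\le R<s\le p<q\le t<S$. Then $[R,S]$ is unstable provided that
\begin{equation}\label{crit}
\int_p^qAv>\frac1{I(R,s)E(s,p)}+\frac1{E(q,t)I(t,S)} .
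\end{equation}
\end{lemma}

\begin{proof}
Take
\begin{equation}\label{phi}
\varphi(r)=\begin{cases}
E(s,p)^{-1/2}\,I(R,r)/I(R,s)&\text{on }[R,s],\\
E(r,p)^{-1/2}&\text{on }[s,p],\\
1&\text{on }[p,q],\\
E(q,r)^{-1/2}&\text{on }[q,t],\\
E(q,t)^{-1/2}\,I(r,S)/I(t,S)&\text{on }[t,S].
\end{cases}
\end{equation}
The middle piece contributes $-\int_p^qAv$ to $Q(\varphi)$. The second and fourth
contribute nothing, as $(\varphi')^2=A\varphi^2$ there. On the first and last, the
integrals of $v(\varphi')^2$ are the two terms on the right of \eqref{crit}.
\end{proof}

The link with zeros is the classical criterion of Jacobi.

\begin{lemma}\label{jacobi}
Every solution of \eqref{ode} has a zero in every unstable interval.
\end{lemma}

\begin{proof}
If $z$ has no zero in $[R,S]$, then $y=-vz'/z$ is Lipschitz there and
$y'=Av+y^2/v$. For Lipschitz $\varphi$ vanishing outside $(R,S)$ it follows that
\[
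Q(\varphi)=Q(\varphi)+\int_R^S(y\varphi^2)'
=\int_R^Sv\Big(\varphi'+\frac{y\varphi}v\Big)^2\ge0.\qedhere
\]
\end{proof}

\section{Oscillation estimates: the distance between zeros}

In this section we assume \eqref{struct} and, for some positive
$f\in C^1([r_0,+\infty))$ and constants $c,D>0$, $\mu<1$,
\begin{equation}\label{hyp}
\frac1v\in L^1(+\infty),\qquad v\le f,\qquad
\frac{f'}f\ge\frac1{Dr^\mu},\qquad\sqrt A\ge\frac c2\,\frac{f'}f .
\end{equation}
For $r_0\le x\le y$ define the continuous functions
\[
\Phi_1(x,y)=\max_{x\le u\le y}\frac{(u-x)f(y)^c}{f(u)^{c+1}},\qquad
\Phi_2(x,y)=\max_{x\le u\le y}\frac{(y-u)f(u)^c}{f(x)^cf(y)} .
\]
One says that $f$ has \emph{property $(P)$} for $c$ if, for each $i\in\{1,2\}$ and
all piecewise continuous $g,h\ge0$ with $h(x)=O(x)$ as $x\to+\infty$,
\[
\Phi_i\big(x+h(x),\,x+h(x)+g(x)\big)=O(1)\quad\Longrightarrow\quad g(x)=O(x).
\]
This is the definition of \cite{BMR}: putting $u=x+h+(1-\xi)g$ turns the two
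premises into the conditions $g\in\mathcal A(f,h,c)$ and $g\in\mathcal B(f,h,c)$
used there.

If $z\not\equiv0$ solves \eqref{ode}, uniqueness for the linear system satisfied by
$(z,vz')$ shows that $vz'\ne0$ at each zero, so the zeros are isolated. Let
$T_1(\tau)<T_2(\tau)$ be the first two in $[\tau,+\infty)$. Their existence is
part of the next statement.

\begin{theorem}\label{zeros}
Assume \eqref{struct} and \eqref{hyp}.
\begin{itemize}
\item[(a)] If $f$ has property $(P)$ for $c$, there is $k>1$ such that $[R,kR]$ is
unstable for all large $R$.
\item[(b)] If $f(r)=\Lambda\exp\{ar^\alpha\log^\beta r\}$ with
$\Lambda,a,\alpha>0$, $\beta\ge0$, and if $c>1$, the same holds for every
$k>\big(\frac{c+1}{c-1}\big)^{1/\alpha}$.
\end{itemize}
In both cases every solution $z\not\equiv0$ of \eqref{ode} is oscillatory and
$T_2(\tau)-\tau=O(\tau)$. In case (b),
\begin{equation}\label{T2}
\limsup_{\tau\to+\infty}\frac{T_2(\tau)}\tau\le
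\Big(\frac{c+1}{c-1}\Big)^{2/\alpha}.
\end{equation}
\end{theorem}

\begin{proof}
We apply Lemma \ref{test} with $p=k_1R$, $q=k_2R$, $S=kR$, for constants
$1<k_1<k_2<k$. By the Cauchy--Schwarz inequality and \eqref{hyp},
\[
\int_p^qAv\ge\frac1{I(p,q)}\Big(\int_p^q\sqrt A\Big)^2
\ge\frac1{I(r_0,+\infty)}\Big(\frac c{2D}\int_{k_1R}^{k_2R}\frac{dr}{r^\mu}\Big)^2
\longrightarrow+\infty
\]
as $R\to+\infty$. Moreover $I(x,y)\ge(y-x)/f(y)$ and $E(x,y)\ge(f(y)/f(x))^c$, so
the two terms on the right of \eqref{crit} are at most
\[
X=\frac{f(s)^{c+1}}{(s-R)f(p)^c}\qquad\text{and}\qquad
Y=\frac{f(q)^cf(S)}{(S-t)f(t)^c}.
\]
It therefore suffices to choose the constants, and $s\in(R,p]$, $t\in[q,S)$, so
that $X,Y\le1$ for large $R$.

(a) The least values of $X$ and $Y$ over such $s,t$ are $1/\Phi_1(R,p)$ and
$1/\Phi_2(q,S)$. Now for $i=1,2$ there is an integer $K_i\ge2$ such that
\[
\Phi_i(x,K_ix)\ge1\qquad\text{for all large }x.
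\]
Otherwise, by continuity, there are disjoint bounded intervals $J_2,J_3,\dots$
tending to infinity with $\Phi_i(x,nx)<1$ on $J_n$. The function $g$ equal to
$(n-1)x$ on $J_n$ and to $0$ elsewhere then violates $(P)$ with $h=0$. So we can
take $k_1=K_1$, $k_2=2K_1$ and $k=2K_1K_2$.

(b) The condition on $k$ lets us choose $k_1,k_2$ with
\[
\frac{c+1}c<k_1^\alpha<k_2^\alpha<\frac{c-1}c\,k^\alpha .
\]
Take $s=R+1$ and $t=S-1$. Then $X,Y\to0$, because
\[
\frac{\log X}{\log f(R)}\to c+1-ck_1^\alpha<0,\qquad
\frac{\log Y}{\log f(R)}\to ck_2^\alpha-(c-1)k^\alpha<0 .
\]

Finally, for large $\tau$, Lemma \ref{jacobi} gives a zero of $z$ in
$[\tau,k\tau]$ and another in $[k\tau+1,k(k\tau+1)]$. Hence
$T_2(\tau)\le k^2\tau+k$, which proves the remaining assertions.
\end{proof}

\begin{remark}
Theorem \ref{zeros} contains \cite[Theorem 4.1]{BMR}, and does not use the
hypothesis (A3) made there. The requirement $c>1$ in (b) is no loss, since it
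follows from $(P)$. Indeed, if $c\le1$ then $\Phi_2(x,x+x^2)\le x^2/f(x)\to0$ by
\eqref{hyp}, and $g(x)=x^2$ violates $(P)$.
\end{remark}

\section{Geometric applications}

\subsection{The index of $\Delta+W$: proof of Theorem \ref{index}}

By \eqref{coarea}, an unstable interval $[R,S]$ gives
$\lambda_1^L(M\setminus B_R)<0$, and $N$ unstable intervals in $(0,r)$ with
disjoint interiors give $\ind_L(B_r)\ge N$. When $1/v\in L^1(+\infty)$ we have
$2\sqrt\chi=-(\log I(\cdot,+\infty))'$, so
\begin{equation}\label{chi}
E(q,t)\,I(t,+\infty)=I(q,+\infty)\exp\Big\{2\int_q^t\big(\sqrt A-\sqrt\chi\big)\Big\}.
\end{equation}

(i) Let $\varphi=1$ on $[0,q]$, and let $\varphi$ be as in \eqref{phi} on $[q,S]$.
Then
\[
Q(\varphi)\le-\int_{B_q}W+\frac1{E(q,t)I(t,S)} .
\]
If $1/v\notin L^1(+\infty)$, fix $t=q$ with $\int_{B_q}W=\int_0^qAv>0$; the right
side is negative for large $S$. Otherwise take $q=R_0$, $t=R_1$. By \eqref{chi},
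condition \eqref{finite} says exactly that the right side has a negative limit as
$S\to+\infty$.

(ii) In both alternatives $Av\notin L^1(+\infty)$; in the second this follows from
\eqref{infinite} and $2\sqrt A\le Av+1/v$. Given $R>0$, put $s=p=R+1$ and fix $q$
with $\int_p^qAv>1+1/I(R,p)$. There are $S>t\ge q$ with $E(q,t)I(t,S)\ge1$. This
is clear if $1/v\notin L^1(+\infty)$, and follows from \eqref{infinite} and
\eqref{chi} otherwise. By Lemma \ref{test}, $[R,S]$ is unstable. As $R$ is
arbitrary, both conclusions follow.

(iii) Let $f(r)=\Lambda\exp\{ar^\alpha\log^\beta r\}$. Fix
$k>\big(\frac{c+1}{c-1}\big)^{1/\alpha}$, and choose $c'\in(1,c)$ for which this
inequality remains true. Since $f'/f\sim a\alpha r^{\alpha-1}\log^\beta r$,
conditions \eqref{hyp} hold with $c'$ in place of $c$, $\mu=1-\alpha$ and $r_0$
large. By Theorem \ref{zeros}(b) there is $R$ such that all the intervals
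$[k^jR,k^{j+1}R]$, $j\ge0$, are unstable. This gives the conclusions of (ii), and
\[
\ind_L(B_r)\ge\frac{\log(r/R)}{\log k}-1 .
\]
Letting $r\to+\infty$ and then $k\downarrow\big(\frac{c+1}{c-1}\big)^{1/\alpha}$
we obtain \eqref{indexgrowth}.\qed

\begin{remark}\label{wording}
In \cite{BMR} the first alternative of (ii) is written as $W\notin L^1(M)$ and is
used in the form $Av\notin L^1(+\infty)$. The two agree if $W\ge0$. If $W$ changes
sign, the second reading is the correct one. To see this, take a rotationally
symmetric surface with metric $dr^2+d\theta^2$ for large $r$, and there let
$u=\sqrt r\,e^{\cos\theta/(2r)}$ and $W=-\Delta u/u$. Then
$W=\cos\theta/(2r)+O(r^{-2})$ is not integrable and $A=(r^{-2}-r^{-4})/8>0$. Yet
$\lambda_1^L(M\setminus B_R)\ge0$ for large $R$, because $u>0$ and $Lu=0$.
\end{remark}

\subsection{The spectral radius outside balls: proof of Theorem \ref{radius}}
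\label{sec:radius}

Write $V(r)=\Vol(B_r)$ and $\lambda(R)=\lambda_1^\Delta(M\setminus B_R)$; both
functions are non-decreasing. For a fixed $R$, volume estimates like the next one
are due to Brooks \cite{B}, Higuchi \cite{H}, and Li and Wang \cite{LW}. What
matters here is that $\ell$ does not depend on $R$.

\begin{lemma}\label{volume}
Suppose that $M$ has infinite volume and that $\lambda_0=\lambda(R_0)>0$ for some
$R_0$. Then there is $\ell$ such that, for all large $R$ and all $S\ge R+\ell$,
\begin{equation}\label{vol}
2\sqrt{\lambda(R)}\,(S-R-\ell)\le\log V(S).
\end{equation}
\end{lemma}

\begin{proof}
Let $R+1\le q\le S-1$ and $\sigma=\sqrt{\lambda(R)}$. Define $\psi$ on $M$ by
\[
\psi=\begin{cases}
r-R&\text{if }R\le r\le R+1,\\
1&\text{if }R+1\le r\le q,\\
e^{-\sigma(r-q)}&\text{if }q\le r\le S-1,\\
e^{-\sigma(S-1-q)}(S-r)&\text{if }S-1\le r\le S,
\end{cases}
\]
and $\psi=0$ elsewhere. In the inequality $\sigma^2\int\psi^2\le\int|\nabla\psi|^2$
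the third region contributes equally to both sides. Therefore
\begin{equation}\label{basic}
\lambda(R)\big(V(q)-V(R+1)\big)\le V(R+1)+e^{-2\sigma(S-1-q)}\big(V(S)-V(S-1)\big).
\end{equation}

First take $R=R_0$ and $S=q+1$. As $V(q)\to+\infty$, we get
\[
V(q+1)\ge(1+\lambda_0/2)\,V(q)\qquad\text{for all large }q .
\]
Hence there is an integer $n\ge1$ with $V(R+1+n)\ge(1+2/\lambda_0)V(R+1)$ for all
large $R$. Now take $R\ge R_0$ large and $q=R+1+n$. The left side of \eqref{basic}
is at least $2V(R+1)$, so
\[
e^{-2\sigma(S-R-n-2)}\,V(S)\ge V(R+1)\ge1 .
\]
This is \eqref{vol} with $\ell=n+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{radius}]
Let $\alpha<1$. If some $\lambda(R_0)$ were positive, letting $S\to+\infty$ in
\eqref{vol} and using \eqref{growth} would give $\lambda(R)=0$ for large $R$,
against monotonicity. Thus $\lambda\equiv0$.

Let $\alpha\ge1$ and $k>1$. Then
\[
\limsup_{R\to+\infty}\frac{\sqrt{\lambda(R)}}{R^{\alpha-1}\log^\beta R}
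\le\frac a2\,\frac{k^\alpha}{k-1} .
\]
This is trivial if $\lambda\equiv0$, and otherwise follows from \eqref{growth} and
\eqref{vol} with $S=kR$. Taking the infimum over $k$ gives the first inequality in
\eqref{main}. For the second, given $c>1$ define $k$ by
$k^\alpha=\frac{c+1}{c-1}$. By the mean value theorem,
\[
C_\alpha\le\frac{k^\alpha+1}{k-1}=c\,\frac{k^\alpha-1}{k-1}\le c\alpha k^{\alpha-1}
\le c\alpha\Big(\frac{c+1}{c-1}\Big)^{\frac{2(\alpha-1)}\alpha}.\qedhere
\]
\end{proof}

\begin{remark}\label{sharp}
Equality can hold in the first inequality of \eqref{main}. Consider a rotationally
symmetric manifold with $v=e^{G}$ for large $r$, so that $\Delta r=G'(r)$. If
$G'\ge b>0$ on $[R,+\infty)$, then $\lambda(R)\ge b^2/4$ by the standard estimate
\[
b\int\psi^2\le\int\psi^2\Delta r=-2\int\psi\langle\nabla\psi,\nabla r\rangle
\le2\|\psi\|_2\|\nabla\psi\|_2 .
\]
Let $F(r)=ar^\alpha\log^\beta r$. For $\alpha=1$ it suffices to take $G=F$.

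For $\alpha>1$, the function $F$ is increasing and strictly convex on a half-line.
Take its tangent lines at points $S_1<S_2<\dots$ of this half-line, and let $R_j$
be the abscissa where the tangents at $S_{j-1}$ and $S_j$ meet. Since
$F'\to+\infty$ and $F(r)/F'(r)\sim r/\alpha$, we have $R_j/S_j\to1-1/\alpha$ if
$S_j$ grows fast enough. Let $G$ be the supremum of these lines, convolved with a
smooth probability density supported in $[0,1]$. Then $G$ is smooth, $G\le F$ for
large $r$, and $G'\ge F'(S_j)$ on $[R_j+1,+\infty)$. In particular $v\le e^F$ for
large $r$, $1/v\in L^1(+\infty)$, and
\[
\lambda(R_j+1)\ge\frac{F'(S_j)^2}4
\sim\frac{a^2C_\alpha^2}4\,R_j^{2(\alpha-1)}\log^{2\beta}R_j .
\]
\end{remark}

\end{document}
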